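\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\MNA}{M^{\mathrm{NA}}}
\newcommand{\JNA}{J^{\mathrm{NA}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}

\title[K-stability of Calabi-Yau fibrations over curves]{A short proof of the K-stability criterion for Calabi-Yau fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

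\begin{document}

\begin{abstract}
We give a short proof of Hattori's theorem, which characterizes uniform adiabatic K-stability of a klt-trivial fibration over a curve in terms of its base and yields cscK metrics in the smooth case. We also compute the adiabatic limit of the best constant in uniform K-stability. The lower bound for this constant comes from B\'ezout's theorem and the Hodge index theorem, and the upper bound from one explicit degeneration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{K-stability and cscK metrics on fibrations}
K-stability is the algebraic counterpart of the existence of constant scalar curvature K\"ahler (cscK) metrics. Since it involves all test configurations, it is usually hard to verify. For a fibration with small fibers, one hopes to read it off from the base. Fine \cite{Fi} and Dervan-Sektnan \cite{DS} constructed cscK metrics in such classes on submersions, and Jian-Shi-Song \cite{JSS} did so on manifolds with semiample canonical bundle. In the other direction, Dervan-Ross \cite{DR} showed that the base inherits twisted K-semistability from the total space.

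For Calabi-Yau fibrations over curves, with arbitrary singular fibers, the complete answer is due to Hattori. The terminology is recalled in Section \ref{sec-pre}.

\begin{thm}[{\cite[Theorem 1.1]{Hat}}]\label{main}
Let $f\colon(X,\Delta,H)\to(C,L)$ be a polarized klt-trivial fibration over a smooth curve, with discriminant divisor $B$ and moduli divisor $M$. The following are equivalent.
\begin{enumerate}
\item $(X,\Delta,H)$ is uniformly adiabatically K-stable over $(C,L)$.
\item $(C,B,M,L)$ is log-twisted K-stable.
\end{enumerate}
If they hold, $X$ is smooth and $\Delta=0$, then $c_1(\epsilon H+f^*L)$ contains a cscK metric for all sufficiently small $\epsilon\in\Q_{>0}$.
\end{thm}

In \cite{Hat}, the implication (2)$\Rightarrow$(1) rests on three results: the convergence of $\delta$-invariants, an entropy bound obtained from log-twisted Ding stability, and an extension to singular varieties of G.~Chen's theorem on the J-equation \cite{GC}. The converse uses semistable reduction, the minimal models of Hacon-Xu \cite{HX} and a log-twisted version of the theory of special test configurations \cite{LX,Fuj}. The cscK metrics require in addition Zhang's analytic description of the $\delta$-invariant \cite{Z}. The later works that we know of, such as \cite{HH,Hat26,SD}, build on this proof or on its ingredients.

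\subsection{Main results}
Our purpose is to prove Theorem \ref{main} without any of the tools just listed. Normalize $\deg L=1$ and put
\[
\lambda=\min_{p\in C}\lct_{(X,\Delta)}(f^*p),\qquad u=-\deg(K_C+B+M).
\]
A direct computation on the curve shows that (2) means $2\lambda>u$ (Lemma \ref{curve}). Let $\sigma_\epsilon$ be the supremum of the real numbers $s$ such that $\MNA\ge s\JNA$ on all normal semiample test configurations for $(X,\Delta,\epsilon H+f^*L)$. Then (1) means $\liminf_{\epsilon\to0}\sigma_\epsilon>0$. So the equivalence follows from a more precise statement.

\begin{thm}[Theorems \ref{upper}, \ref{lower}]\label{limit}
There is a constant $c_0>0$ such that for all sufficiently small $\epsilon\in\Q_{>0}$,
\[
2\lambda-u-c_0\sqrt\epsilon\ \le\ \sigma_\epsilon\ \le\ 2\lambda-u+c_0\epsilon .
\]
\end{thm}

The main new point is that \emph{every} test configuration for $(X,\epsilon H+f^*L)$ is close to one that comes from $C$, with an error bounded by a multiple of $\epsilon$ times its entropy. Indeed, a test configuration is determined by finitely many weighted divisors, and we simply keep the parts of these divisors that consist of whole fibers. The Hodge index theorem then gives the lower bound, by the same argument for all signs of $u$.

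For the upper bound we modify one fiber of $f$ and deform to the normal cone of the corresponding point of $C$. The minimal model program enters once, through the existence of a relative canonical model of a klt pair \cite{BCHM}.

No differential equation is used in the proof of the equivalence. For the cscK metrics we need, as does \cite{Hat}, the existence theorem of Chen-Cheng \cite{CC}. We verify its hypothesis using only Tian's $\alpha$-invariant and the pointwise criterion of Song-Weinkove \cite{SW}. The factor $2$ in $2\lambda>u$, which in \cite{Hat} comes from the $\delta$-invariant, is obtained here by averaging two energy inequalities.

\subsection*{Structure of the paper and sources of the arguments}
Section \ref{sec-pre} fixes the notation and treats the base curve. Section \ref{sec-div} contains an estimate for divisors, which is used in all three parts of the proof. This estimate is implicit in \cite[\S4.2]{Hat}. We prove it more briefly, by the argument familiar from Izumi's inequality (cf.~\cite{BFJ}).

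Section \ref{sec-main} proves the theorems. In \S\ref{sub-upper}, the idea of lifting a degeneration of the base is from \cite{DR}, and that of improving the lift birationally is from \cite{Hat}. We perform the improvement on $X$ itself, by the standard device of keeping one log canonical place in a fiber (cf.~\cite{LX}). In \S\ref{sub-lower}, the intersection inequalities are algebraic forms of the usual energy estimates of pluripotential theory \cite{BBGZ,BHJ}. In \S\ref{sub-csck}, the combination of the $\alpha$-invariant with the J-flow follows \cite{SW,LSY}, and the case $u<0$ is essentially the argument of \cite{JSS}.

No result of \cite{Hat} is used. We do not address its further results on bases of higher dimension.

\section{Preliminaries}\label{sec-pre}
Varieties are normal and projective over $\mathbb C$, unless they are open subsets of such. Divisors have rational coefficients. We use additive notation for $\Q$-line bundles and often omit pullbacks.

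\subsection{Birational geometry}
We write $A_{(X,\Delta)}(v)$ for the log discrepancy of a valuation $v$. All valuations are divisorial or trivial, and the trivial one has log discrepancy $0$. If $Y$ is smooth and $D\ge0$ has multiplicity at most $a$ at every point, then
\begin{equation}\label{skoda}
v(D)\le aA_Y(v)\quad\text{for all }v
\end{equation}
by \cite[Proposition 9.5.13]{Laz}. We also use the following.

\begin{thm}[{\cite[Theorem 1.2]{BCHM}}]\label{bchm}
Let $(Y,\Delta')$ be a klt pair and $g\colon Y\to C$ a projective morphism such that $K=K_Y+\Delta'$ is $g$-big. Then there are a projective morphism $f'\colon X'\to C$ and a birational map $\phi\colon Y\dashrightarrow X'$ over $C$ such that $\phi^{-1}$ contracts no divisor, $\phi_*K$ is $f'$-ample, and $g_*\cO_Y(mK)=f'_*\cO_{X'}(m\phi_*K)$ for all sufficiently divisible $m$.
\end{thm}

\subsection{K-stability}
Our reference is \cite{BHJ}. Let $(X,\Delta)$ be a klt pair of dimension $n$, let $N$ be an ample $\Q$-line bundle, and put $V=N^n$ and $A=A_{(X,\Delta)}$. Test configurations $(\cX,\cL)$ for $(X,N)$ are compactified over $\PP^1$, with coordinate $t$ on $\Aff^1$. If $\cX$ is normal and $G$ is a component of $\cX_0$, we put $b_G=\ord_G(t)$ and $v_G=b_G^{-1}\ord_G|_{\mathbb C(X)}$.

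The functionals that we need do not change if $\cL$ is pulled back to a higher normal model, or if a multiple of $\cX_0$ is added to it. So we may assume that a normal semiample test configuration is \emph{normalized}: $\cX$ dominates $X\times\PP^1$ and $\cL=N-D$, where $D$ is supported on $\cX_0$ and has coefficient $0$ along the strict transform of $X\times\{0\}$.

\begin{lem}\label{generators}
Let $(\cX,N-D)$ be normalized. There are effective divisors $D_0,\dots,D_r\sim_\Q N$ with no common point, and rational numbers $a_i\ge0$ with $a_0=0$, such that
\[
b_G^{-1}\ord_G(D)=\min_i\,(a_i+v_G(D_i))
\]
for every component $G$ of the central fiber of $\cX$, or of any normal test configuration dominating $\cX$.
\end{lem}

\begin{proof}
Over $\Aff^1$, some multiple $m\cL$ is generated by finitely many $\mathbb G_m$-eigensections. They have the form $t^{ma_i}s_i$ with $s_i\in H^0(X,mN)$. The formula holds with $D_i=\frac1m\mathrm{div}(s_i)$. Applied to the strict transform of $X\times\{0\}$, it gives $\min a_i=0$.
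\end{proof}

In particular, $D$ is effective and lies over $\mathrm{Supp}\,D_0$, so that $D\cdot N^n=0$. For a normalized test configuration, the definitions of \cite[\S7]{BHJ} therefore read
\begin{align*}
\Ent&=\frac1V\sum_G b_GA(v_G)\,(G\cdot\cL^n),&
\JNA&=-\frac{\cL^{n+1}}{(n+1)V},\\
\cJ^T&=\frac{T\cdot\cL^n}{V}+\frac{nT\cdot N^{n-1}}{V}\,\JNA,&
\MNA&=\Ent+\cJ^{K_X+\Delta},
\end{align*}
where $T$ is any $\Q$-line bundle on $X$. The \emph{masses} $b_G(G\cdot\cL^n)/V$ are nonnegative and have sum $1$. Hence, for a divisor $Z$ supported on $\cX_0$,
\begin{equation}\label{entropy}
b_G^{-1}\ord_G(Z)\le aA(v_G)\ \text{ for all }G\quad\Longrightarrow\quad Z\cdot\cL^n\le aV\Ent .
\end{equation}
We have $\JNA\ge0$, with equality exactly when the ample model of $(\cX,\cL)$ is trivial \cite[Theorem 7.9]{BHJ}. For a given $s\ge0$, the inequality $\mathrm{DF}_\Delta\ge s\JNA$ holds for all semiample test configurations if and only if $\MNA\ge s\JNA$ holds for all normal ones \cite[\S8]{BHJ}. Here $\mathrm{DF}_\Delta$ is the log Donaldson-Futaki invariant.

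We use the Hodge index theorem in the following form. ``Relatively'' always means ``over $\PP^1$''.

\begin{lem}[{\cite[Lemma 1]{LX}, \cite[Lemma 6.14]{BHJ}}]\label{hodge}
If $Z$ is $\Q$-Cartier and supported on $\cX_0$, and $\cL_1,\dots,\cL_{n-1}$ are relatively nef, then $Z^2\cdot\cL_1\cdots\cL_{n-1}\le0$.
\end{lem}

\subsection{Klt-trivial fibrations}
From now on we fix a \emph{polarized klt-trivial fibration} $f\colon(X,\Delta,H)\to(C,L)$ over a smooth curve. This means that $(X,\Delta)$ is a klt pair, $H$ and $L$ are ample $\Q$-line bundles, $f_*\cO_X=\cO_C$, and $K_X+\Delta\sim_{\Q,C}0$. Put $F_p=f^*p$ for $p\in C$. The \emph{discriminant} and \emph{moduli} divisors are defined by
\[
B=\sum_p\bigl(1-\lct_{(X,\Delta)}(F_p)\bigr)p,\qquad K_X+\Delta\sim_\Q f^*(K_C+B+M).
\]
The coefficients of $B$ lie in $[0,1)$, and $\deg M\ge0$ by \cite[Theorem 0.1]{A}. The latter fact is used only in Lemma \ref{curve}.

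Put $F=f^*L$ and $L_\epsilon=F+\epsilon H$ for $\epsilon\in\Q_{>0}$. The fibration is \emph{uniformly adiabatically K-stable} if there is $s>0$ such that $\mathrm{DF}_\Delta\ge s\JNA$ on all semiample test configurations for $(X,L_\epsilon)$, for all sufficiently small $\epsilon$. By the previous subsection, this is equivalent to $\liminf_{\epsilon\to0}\sigma_\epsilon>0$.

Multiplying $H$ and $L$ by the same positive rational number does not affect Theorem \ref{main}, so we assume $\deg L=1$. With $\lambda$ and $u$ as in the introduction, $K_X+\Delta\equiv-uF$, and
\begin{equation}\label{vertical}
v(f^*\Gamma)\le\lambda^{-1}(\deg\Gamma)\,A(v)
\end{equation}
for every effective divisor $\Gamma$ on $C$ and every $v$. Put $d=F\cdot H^{n-1}>0$. As $F^2\equiv0$,
\begin{equation}\label{kappa}
V=L_\epsilon^n=nd\,\epsilon^{n-1}+\epsilon^nH^n,\qquad
\kappa:=\frac{nF\cdot L_\epsilon^{n-1}}V=1-\frac{\epsilon^nH^n}{V}.
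\end{equation}
Thus $0<\kappa<1$ and $\kappa=1+O(\epsilon)$. Constants implied by $O(\epsilon)$ and $O(\sqrt\epsilon)$ depend only on the polarized fibration. For a normalized test configuration for $(X,L_\epsilon)$ we get
\begin{equation}\label{mabuchi}
\MNA=\Ent-u\kappa\JNA-\frac uV\,F\cdot\cL^n .
\end{equation}

\subsection{Log-twisted K-stability of the base}
For test configurations of $(C,L)$, put $\MNA_{(B,M)}=\Ent+\cJ^{K_C+B+M}$, where the entropy is that of $(C,B)$. The base is \emph{log-twisted K-stable} if $\MNA_{(B,M)}>0$ on all nontrivial normal ample test configurations. Equivalently, this holds on all normalized ones with $\JNA>0$.

Fix a point $p\in C$ with $\lct_{(X,\Delta)}(F_p)=\lambda$. Let $\mathscr C$ be the blow up of $C\times\PP^1$ at $(p,0)$, and let $\Sigma$ be its exceptional curve.

\begin{lem}\label{curve}
$(C,B,M,L)$ is log-twisted K-stable if and only if $2\lambda>u$.
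\end{lem}

\begin{proof}
Let $\cL=L-D$ be normalized. Since $L\cdot D=0$, we have $2\JNA=-D^2=D\cdot\cL$ and $\MNA_{(B,M)}=\Ent-u\JNA$. Every point of $C$ has log discrepancy at least $\lambda$, and $\deg D_0=1$ in Lemma \ref{generators}. So $b_G^{-1}\ord_G(D)\le v_G(D_0)\le\lambda^{-1}A_{(C,B)}(v_G)$, and \eqref{entropy} gives $\Ent\ge2\lambda\JNA$. This proves K-stability when $2\lambda>u$.

If $2\lambda\le u$, then $\deg K_C\le-u<0$, so $C=\PP^1$. Then $(\mathscr C,L-\Sigma)$ is semiample. It has $\Ent=\lambda$ and $\JNA=\frac12$, hence $\MNA_{(B,M)}=\lambda-\frac u2\le0$.
\end{proof}

\section{Decomposition of divisors of small relative degree}\label{sec-div}

In this section we show that an effective divisor in $L_\epsilon$ has very mild singularities once all whole fibers have been removed from it.

\begin{prop}\label{split}
There is a constant $c>0$ with the following property. For all $\epsilon\in\Q_{>0}$ and $x\in\Q$, every effective $\Q$-Cartier divisor $D\equiv xF+\epsilon H$ can be written as
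\[
D=f^*\Gamma+D',\qquad \Gamma\ge0,\quad D'\ge0,\quad v(D')\le c\epsilon A(v)\ \text{ for all }v.
\]
If $x=1$, we may also require $\deg\Gamma\le1$.
\end{prop}

\begin{proof}
Fix a log resolution $\pi\colon Y\to X$ of $(X,\Delta)$ such that all components of all fibers of $g=f\circ\pi$ are smooth, and fix a very ample divisor $\Theta$ on $Y$. The constants $c_i$ below do not depend on $D$, $x$ or $\epsilon$.

Let $\Gamma$ be the largest divisor with $g^*\Gamma\le\pi^*D$. Put $D'=D-f^*\Gamma$ and $\tilde D=\pi^*D'$. If $n=1$ then $D'=0$, so let $n\ge2$. Let $E$ be a component of a fiber, $a_E=\ord_E\tilde D$, and $y\in E$. The multiplicity at $y$ of the effective divisor $(\tilde D-a_EE)|_E$ is at most its degree. Therefore
\begin{equation}\label{chain}
\mult_y\tilde D\le a_E+(\epsilon\pi^*H-a_EE)\cdot E\cdot\Theta^{n-2}\le c_1(a_E+\epsilon).
\end{equation}
One constant $c_1$ works for all $E$, since they lie in finitely many numerical classes. If another component $E'$ meets $E$, we take $y\in E\cap E'$ and get $a_{E'}\le c_1(a_E+\epsilon)$. Each fiber is connected, has a bounded number of components, and has a component with $a_E=0$ by the choice of $\Gamma$. So all $a_E$ are bounded by a fixed multiple of $\epsilon$, and \eqref{chain} gives $\mult_y\tilde D\le c_2\epsilon$ for all $y\in Y$. By \eqref{skoda}, $v(D')\le c_2\epsilon A_Y(v)$.

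Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Then $\Delta_Y\le(1-\gamma)S$ for a reduced snc divisor $S$ and some $\gamma\in(0,1)$. As $v(S)\le A_Y(v)$, we have $A(v)\ge\gamma A_Y(v)$. This proves the first assertion.

Let $x=1$. Intersecting with $H^{n-1}$ gives $\deg\Gamma\le1+\epsilon H^n/d$. If $\deg\Gamma>1$, we replace $\Gamma$ by $\Gamma/\deg\Gamma$ and add the pullback of the difference to $D'$. By \eqref{vertical}, this increases $c$ by at most $H^n/(\lambda d)$.
\end{proof}

\section{Comparison of the total space with the base}\label{sec-main}

\subsection{Upper bound for the threshold}\label{sub-upper}
We first make the fiber over the chosen point $p$ irreducible.

\begin{lem}\label{model}
There are a projective morphism $f'\colon X'\to C$ and an $f'$-ample divisor $H'$ such that $(X',H')\cong(X,H)$ over $C\setminus\{p\}$, the fiber $f'^{-1}(p)$ has a single component $E$, and $A(\ord_E)=\lambda\ord_E(F_p)$.
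\end{lem}

\begin{proof}
Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta+F_p)$, and let $E$ be a component of $\pi^*F_p$ that computes the threshold $\lambda$. For a rational number $\lambda'$ slightly smaller than $\lambda$, write $K_Y+\Delta_Y=\pi^*(K_X+\Delta+\lambda'F_p)$. All coefficients of $\Delta_Y$ are less than $1$, and that of $E$ is positive. Let $\mathcal S$ be the set of prime divisors other than $E$ that are $\pi$-exceptional or lie over $p$. Choose $\Xi=\sum_{E'\in\mathcal S}\xi_{E'}E'$ with all $\xi_{E'}>0$ such that $\Delta_Y+\Xi$ has coefficients in $[0,1)$.

For $\delta\in\Q_{>0}$, take a general effective $H_\delta\sim_\Q\delta\pi^*H$ with $(Y,\Delta_Y+\Xi+H_\delta)$ klt. The divisor
\[
K_Y+\Delta_Y+\Xi+H_\delta\sim_{\Q,C}\Xi+\delta\pi^*H
\]
is big over $C$. Let $\phi\colon Y\dashrightarrow X'$ be given by Theorem \ref{bchm}, and put $H'=\delta^{-1}\phi_*(\Xi+\delta\pi^*H)$. Over $C\setminus\{p\}$ the divisor $\Xi$ is effective and $\pi$-exceptional, so $(X',H')\cong(X,H)$ there. It remains to show that, for small $\delta$, the map $\phi$ contracts every component $E'\ne E$ of $\pi^*F_p$.

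Suppose that $E'$ is not contracted. Let $v$ and $v'$ be the multiples of $\ord_E$ and $\ord_{E'}$ with $v(F_p)=v'(F_p)=1$. For $k\gg0$ the divisor $\delta H'+kf'^*p$ is ample, so a multiple of it has a section that does not vanish along $E'$. Viewed on $Y$, this section gives a divisor $D\sim_\Q\delta H+kF_p$ on $X$ with
\[
\Xi+\pi^*D\ge0,\qquad v'(\Xi)+v'(D)=0 .
\]
In particular $v(D)\ge0$, and $D$ is effective away from $F_p$. We apply Proposition \ref{split} to $D+lF_p$ with $l\gg0$. Since $v$ and $v'$ agree on divisors pulled back from $C$, we obtain
\[
0<v'(\Xi)\le v(D)-v'(D)=v(D')-v'(D')\le c\delta\lambda .
\]
As $\Xi$ does not depend on $\delta$, this is impossible for small $\delta$.
\end{proof}

\begin{thm}\label{upper}
For all sufficiently small $\epsilon$, there is a normal semiample test configuration for $(X,L_\epsilon)$ with
\[
\JNA=\tfrac12+O(\epsilon),\qquad \MNA=\lambda-\tfrac u2+O(\epsilon).
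\]
In particular, $\sigma_\epsilon\le2\lambda-u+O(\epsilon)$.
\end{thm}

\begin{proof}
\emph{Step 1: construction.} Take $X'$, $H'$ and $E$ from Lemma \ref{model}. Choose $m$ and $k'$ such that $mH$ and $\Theta'=mH'+k'f'^*p$ are very ample. For an integer $k\gg0$, the divisor $m(H+kF_p)$ is base point free, and its space of sections contains $H^0(X',\Theta')$. The base ideal $\mathfrak b\subset\cO_X$ of this subspace is trivial away from $F_p$, so it contains $\cO_X(-lF_p)$ for some $l\ge1$. The normalized blow up $W$ of $\mathfrak b$ has a birational morphism $\beta\colon W\to X'$.

Let $\cX$ be the normalized blow up of $X\times\PP^1$ along the product of the two ideals
\[
(t)+\cO(-F_p)\quad\text{and}\quad(t^l)+\mathfrak b,
\]
both cosupported in $F_p\times\{0\}$. It does not depend on $\epsilon$. Write the inverse images of these ideals as $\cO_\cX(-Z_1)$ and $\cO_\cX(-mZ_2)$. There is a morphism $\cX\to\mathscr C$ under which $\Sigma$ pulls back to $Z_1$. Put $s=1-(k+1)\epsilon$ and
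\[
\cF=F-Z_1,\qquad \cH=H+kF_p-Z_2,\qquad \cL=L_\epsilon-sZ_1-\epsilon Z_2 .
\]
By construction $\cH$ is relatively semiample. The difference $\cL-\epsilon\cH$ is the pullback of $L-k\epsilon p-s\Sigma$, which has degrees $s$ and $\epsilon$ on the two components of $\mathscr C_0$ and so is relatively ample for small $\epsilon$. Hence $(\cX,\cL)$ is a normalized semiample test configuration, and
\begin{equation}\label{expand}
\cL\equiv s\cF+\epsilon(\cH+F).
\end{equation}

\emph{Step 2: the energy terms.} The class $\cF$ is pulled back from the surface $\mathscr C$, on which $(L-\Sigma)^2=-1$. The class $\cH+F$ has degree $d$ on a general fiber of $\cX\to\mathscr C$. So \eqref{expand} gives $\cL^{n+1}=-\binom{n+1}2d\,\epsilon^{n-1}+O(\epsilon^n)$, and $\JNA=\frac12+O(\epsilon)$ by \eqref{kappa}. Moreover $F\cdot\cL^n=0$, because $Z_1$ and $Z_2$ lie over $p$.

\emph{Step 3: the entropy.} Let $G$ be a component of $\cX_0$. It maps into a curve of $\mathscr C$, so by \eqref{expand} its mass is $O(\epsilon)$ unless
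\begin{equation}\label{heavy}
G\cdot\cF\cdot(\cH+F)^{n-1}\ne0 .
\end{equation}
Assume \eqref{heavy}. Since $L-\Sigma$ has degree $0$ on the strict transform of $C\times\{0\}$, the component $G$ dominates $\Sigma$. As $(L-\Sigma)\cdot\Sigma=1$, the class $\cF|_G$ is numerically a fiber of $G\to\Sigma$.

Let $z$ be an equation of $p$ on an affine neighborhood $C^\circ$. Consider the chart $C^\circ\times\Aff^1_w$ of $\mathscr C$ given by $t=zw$, in which $\Sigma=\{z=0\}$. Over this chart $t^l=z^lw^l$ lies in the ideal generated by $\mathfrak b$. Hence $\cX$ equals $W|_{C^\circ}\times\Aff^1_w$ there, and $m\cH$ equals $\beta^*\Theta'$. So $G$ is the closure of $E_W\times\Aff^1_w$ for a component $E_W$ of the fiber of $W$ over $p$, and $v_G=\ord_{E_W}/\ord_{E_W}(F_p)$. Condition \eqref{heavy} now reads $E_W\cdot(\beta^*\Theta')^{n-1}\ne0$. Thus $\beta$ does not contract $E_W$. It is therefore the strict transform of $E$, and $A(v_G)=\lambda$.

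The masses have sum $1$, so $\Ent=\lambda+O(\epsilon)$. The theorem follows from \eqref{mabuchi}.
\end{proof}

\subsection{Lower bound for the threshold}\label{sub-lower}

\begin{thm}\label{lower}
For all sufficiently small $\epsilon$, we have $\sigma_\epsilon\ge2\lambda-u-O(\sqrt\epsilon)$.
\end{thm}

\begin{proof}
Let $(\cX,\cL=L_\epsilon-D)$ be a normalized test configuration, and put $e=V\Ent\ge0$.

\emph{Step 1: the part of $D$ that comes from the base.} Take $D_i$ and $a_i$ from Lemma \ref{generators}. By Proposition \ref{split}, write $D_i=f^*\Gamma_i+D_i'$ with $\deg\Gamma_i\le1$. For a sufficiently divisible $m$, consider the ideal
\[
\mathfrak c=\sum_it^{ma_i}\cO(-m\Gamma_i)\subset\cO_{C\times\Aff^1}.
\]
The $\Gamma_i$ have no common point and $a_0=0$, so $\mathfrak c$ is cosupported in a finite subset of $C\times\{0\}$. Passing to a higher model, we may assume that $\cX$ maps to the blow up of $C\times\PP^1$ along $\mathfrak c$. Write $\mathfrak c\,\cO_\cX=\cO_\cX(-mP)$ and put
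\[
\cL'=L_\epsilon-P,\qquad R=D-P=\cL'-\cL .
\]
Over $\Aff^1$, the line bundle $m(F-P)$ is a quotient of the direct sum of the nef line bundles $mf^*(L-\Gamma_i)$. Hence $\cL'$ is relatively nef.

For each component $G$ of $\cX_0$ we have $b_G^{-1}\ord_G(P)=\min_i(a_i+v_G(f^*\Gamma_i))$. This is at most $v_G(f^*\Gamma_0)\le\lambda^{-1}A(v_G)$ by \eqref{vertical}. Comparing it with Lemma \ref{generators}, we also find
\[
0\le b_G^{-1}\ord_G(R)\le\max_iv_G(D_i')\le c\epsilon A(v_G).
\]
So $R$ is effective, and \eqref{entropy} gives
\begin{equation}\label{PR}
P\cdot\cL^n\le\lambda^{-1}e,\qquad R\cdot\cL^n\le c\epsilon\,e .
\end{equation}
The divisor $P$ is pulled back from a surface and lies over finitely many points of $C$. Hence $P^3$, $P\cdot F$ and $P\cdot L_\epsilon^n$ vanish numerically. Expanding the powers of $\cL'=L_\epsilon-P$, we get
\begin{equation}\label{base}
-\frac{\cL'^{\,n+1}}{n+1}=-\frac n2\,P^2\cdot L_\epsilon^{n-1}=\frac12\,P\cdot\cL'^{\,n},\qquad F\cdot\cL'^{\,n}=0 .
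\end{equation}

\emph{Step 2: the remainder is small.} The product of $R$ with $n$ relatively nef classes is nonnegative. By Lemma \ref{hodge}, it does not decrease when a factor $\cL'$ is replaced by $\cL=\cL'-R$. Put $\Omega_j=\cL'^{\,j}\cdot\cL^{n-1-j}$ for $0\le j\le n-1$. Then
\begin{equation}\label{monotone}
R\cdot\cL'^{\,i}\cdot\cL^{n-i}\le R\cdot\cL^n\quad(0\le i\le n),\qquad
R\cdot L_\epsilon\cdot\Omega_j\le q:=R\cdot L_\epsilon\cdot\cL^{n-1}.
\end{equation}
To bound $q$, note that
\begin{align*}
-R^2\cdot\cL^{n-1}&=R\cdot(\cL-\cL')\cdot\cL^{n-1}\le R\cdot\cL^n\le c\epsilon\,e,\\
-D^2\cdot\cL^{n-1}&=D\cdot(\cL-L_\epsilon)\cdot\cL^{n-1}\le D\cdot\cL^n\le(\lambda^{-1}+c\epsilon)\,e .
\end{align*}
The form $(Z,Z')\mapsto-Z\cdot Z'\cdot\cL^{n-1}$ is positive semidefinite by Lemma \ref{hodge}. So the Cauchy-Schwarz inequality gives
\begin{equation}\label{q}
q=R\cdot\cL^n+R\cdot D\cdot\cL^{n-1}\le\Bigl(c\epsilon+\sqrt{c\epsilon(\lambda^{-1}+c\epsilon)}\Bigr)e=O(\sqrt\epsilon)\,e .
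\end{equation}

\emph{Step 3: conclusion.} We have $\cL'^{\,n}-\cL^n=\sum_jR\cdot\Omega_j$. Both $L_\epsilon-P=\cL'$ and $L_\epsilon-F=\epsilon H$ are relatively nef, as is $F$. So \eqref{monotone} and \eqref{base} give
\[
P\cdot\cL'^{\,n}-P\cdot\cL^n=\sum_jR\cdot P\cdot\Omega_j\le nq,\qquad
0\le-F\cdot\cL^n=\sum_jR\cdot F\cdot\Omega_j\le nq .
\]
By the first of these and \eqref{PR}--\eqref{monotone},
\[
V\JNA=-\frac{\cL'^{\,n+1}}{n+1}+\frac1{n+1}\sum_{i=0}^nR\cdot\cL'^{\,i}\cdot\cL^{n-i}
\le\frac e{2\lambda}+\frac{nq}2+c\epsilon\,e .
\]
In view of \eqref{q}, we have shown that
\[
\Ent\ge\bigl(2\lambda-O(\sqrt\epsilon)\bigr)\JNA,\qquad \frac{|F\cdot\cL^n|}V\le O(\sqrt\epsilon)\Ent,
\]
with constants independent of the test configuration. For small $\epsilon$, \eqref{mabuchi} now gives
\[
\MNA\ge\bigl(1-O(\sqrt\epsilon)\bigr)\Ent-u\kappa\JNA\ge\bigl(2\lambda-u-O(\sqrt\epsilon)\bigr)\JNA.\qedhere
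\]
\end{proof}

\subsection{Existence of cscK metrics}\label{sub-csck}
In this subsection $X$ is smooth and $\Delta=0$. Let $\omega\in c_1(L_\epsilon)$ be a K\"ahler form and let $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. We consider smooth functions $\varphi$ with $\omega_\varphi=\omega+dd^c\varphi>0$ and $\sup\varphi=0$. The symbol $O(1)$ denotes a quantity bounded independently of $\varphi$; the bound may depend on $\epsilon$. For a closed real $(1,1)$-form $\eta$, put $\bar\eta=\frac nV\int\eta\wedge\omega^{n-1}$ and
\begin{gather*}
\mathcal E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int\varphi\,\omega_\varphi^j\wedge\omega^{n-j}\le0,\qquad
\mathcal I(\varphi)=-\frac1V\int\varphi\,\omega_\varphi^n\ge0,\\
\cJ_\eta(\varphi)=\frac1V\sum_{j=0}^{n-1}\int\varphi\,\eta\wedge\omega_\varphi^j\wedge\omega^{n-1-j}-\bar\eta\,\mathcal E(\varphi).
\end{gather*}
The functional $\cJ_\eta$ is linear in $\eta$, and $\cJ_\omega=\mathcal E+\mathcal I$. Adding $dd^ch$ to $\eta$ changes it by $\frac1V\int h(\omega_\varphi^n-\omega^n)=O(1)$. The K-energy is given by the Chen-Tian formula \cite{Ch}
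\[
\mathcal M(\varphi)=\frac1V\int\log\frac{\omega_\varphi^n}{\omega^n}\,\omega_\varphi^n+\cJ_{-\mathrm{Ric}\,\omega}(\varphi),\qquad \mathrm{Ric}\,\omega\in c_1(X).
\]
We use three general results.
\begin{enumerate}
\item[(a)] (Tian \cite{T}, Demailly \cite[Theorem A.3]{CS}.) If $0<a<\inf_D\lct_X(D)$, where $D$ runs over the effective divisors with $D\sim_\Q L_\epsilon$, then $\int e^{-a\varphi}\omega^n=O(1)$.
\item[(b)] (Song-Weinkove \cite[Theorem 1.1]{SW}, with \cite[Proposition 3]{Ch}.) Let $\eta$ be a K\"ahler form. Suppose that at every point, the sum of any $n-1$ of the eigenvalues of $\eta$ with respect to $\omega$ is less than $\bar\eta$. Then $\cJ_\eta$ is bounded below.
\item[(c)] (Chen-Cheng \cite[Theorem 4.1]{CC}.) If the K-energy is proper, in particular if $\mathcal M\ge\delta\mathcal I+O(1)$ for some $\delta>0$, then $[\omega]$ contains a cscK metric.
\end{enumerate}

\begin{thm}\label{csck}
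If $2\lambda>u$, then $c_1(L_\epsilon)$ contains a cscK metric for all sufficiently small $\epsilon$.
\end{thm}

\begin{proof}
Take $\omega=\chi+\theta$, where $\chi\in c_1(F)$ is the pullback of a K\"ahler form on $C$ and $\theta\in c_1(\epsilon H)$ is K\"ahler. Fix $a$ with $\max\{0,u/2\}<a<\lambda$. By Proposition \ref{split} and \eqref{vertical}, every effective $D\sim_\Q L_\epsilon$ satisfies $\lct_X(D)\ge(\lambda^{-1}+c\epsilon)^{-1}$. This exceeds $a$ for small $\epsilon$. By (a) and Jensen's inequality for the probability measure $\omega_\varphi^n/V$, the first term of $\mathcal M$ is at least $a\mathcal I+O(1)$. Since $\mathrm{Ric}\,\omega$ is cohomologous to $u\chi$, we get
\[
\mathcal M\ge a\mathcal I-u\cJ_\chi+O(1).
\]

Suppose that $u\ge0$. We bound $\cJ_\chi$ from above in two ways. First, $\varphi\le0$ and $\chi\ge0$ give
\[
\cJ_\chi\le-\kappa\,\mathcal E\le-\mathcal E .
\]
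Second, the eigenvalues of $\theta$ are at most $1$, and $\bar\theta=n-\kappa>n-1$. So (b) applies to $\theta$, and
\[
\cJ_\chi=\cJ_\omega-\cJ_\theta\le\mathcal E+\mathcal I+O(1).
\]
Averaging the two bounds gives $\cJ_\chi\le\frac12\mathcal I+O(1)$. Hence $\mathcal M\ge(a-\frac u2)\mathcal I+O(1)$.

Suppose that $u<0$. The form $\chi$ has rank at most one and $0\le\chi<\omega$, so its trace is less than $1$. Thus (b) applies to $\eta=\chi+(1-\kappa)\omega$, for which $\bar\eta=1+(n-1)(1-\kappa)$. We obtain
\[
\cJ_\chi\ge-(1-\kappa)\cJ_\omega+O(1)\ge-(1-\kappa)\mathcal I+O(1).
\]
Hence $\mathcal M\ge(a-|u|(1-\kappa))\mathcal I+O(1)$, and the coefficient is positive for small $\epsilon$.

In both cases (c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{limit}]
Theorems \ref{upper} and \ref{lower} give Theorem \ref{limit}, so $\sigma_\epsilon\to2\lambda-u$. Hence uniform adiabatic K-stability is equivalent to $2\lambda>u$. By Lemma \ref{curve}, so is log-twisted K-stability of the base. The last assertion of Theorem \ref{main} is Theorem \ref{csck}.
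\end{proof}

\subsection{The example of rational elliptic surfaces}
Let $X\to\PP^1$ be a relatively minimal rational elliptic surface of index $m$. Then $u=1/m$. A multiple fiber has log canonical threshold $1/m$, a reduced fiber has threshold at least $2/3$, and the fibers $I_N^*$, $IV^*$, $III^*$, $II^*$ have thresholds $1/2$, $1/3$, $1/4$, $1/6$ respectively. So the condition $2\lambda>u$ excludes exactly the following fibers: all four starred types if $m=1$, the types $III^*$ and $II^*$ if $m=2$, the type $II^*$ if $m=3$, and none if $m\ge4$. This recovers the list of stable surfaces in \cite[\S4.3]{Hat}.

\begin{thebibliography}{BCHM10}
\bibitem[A04]{A} F.~Ambro, {\it Shokurov's boundary property}, J. Differential Geom. {\bf 67} (2004), 229--255.
\bibitem[BBGZ13]{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi, {\it A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES {\bf 117} (2013), 179--245.
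\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.
\bibitem[BFJ14]{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, {\it A refinement of Izumi's theorem}, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81.
\bibitem[BHJ17]{BHJ} S.~Boucksom, T.~Hisamoto, M.~Jonsson, {\it Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs}, Ann. Inst. Fourier {\bf 67} (2017), 743--841.
\bibitem[CS08]{CS} I.~Cheltsov, C.~Shramov, {\it Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P.~Demailly, Russian Math. Surveys {\bf 63} (2008), 859--958.
\bibitem[C21]{GC} G.~Chen, {\it The J-equation and the supercritical deformed Hermitian-Yang-Mills equation}, Invent. Math. {\bf 225} (2021), 529--602.
\bibitem[Ch00]{Ch} X.X.~Chen, {\it On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), no.~12, 607--623.
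\bibitem[CC21]{CC} X.X.~Chen, J.~Cheng, {\it On the constant scalar curvature K\"ahler metrics (II), existence results}, J. Amer. Math. Soc. {\bf 34} (2021), 937--1009.
\bibitem[DR19]{DR} R.~Dervan, J.~Ross, {\it Stable maps in higher dimensions}, Math. Ann. {\bf 374} (2019), 1033--1073.
\bibitem[DS21]{DS} R.~Dervan, L.M.~Sektnan, {\it Optimal symplectic connections on holomorphic submersions}, Comm. Pure Appl. Math. {\bf 74} (2021), 2132--2184.
\bibitem[Fi04]{Fi} J.~Fine, {\it Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. {\bf 68} (2004), 397--432.
\bibitem[Fuj19]{Fuj} K.~Fujita, {\it A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. {\bf 751} (2019), 309--338.
\bibitem[HX13]{HX} C.~Hacon, C.~Xu, {\it Existence of log canonical closures}, Invent. Math. {\bf 192} (2013), 161--195.
\bibitem[HH23]{HH} K.~Hashizume, M.~Hattori, {\it On boundedness and moduli spaces of K-stable Calabi-Yau fibrations over curves}, arXiv:2305.01244.
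\bibitem[Hat22]{Hat} M.~Hattori, {\it On K-stability of Calabi-Yau fibrations}, arXiv:2203.11460.
\bibitem[Hat26]{Hat26} M.~Hattori, {\it On positivity of CM line bundles on the moduli space of klt good minimal models with $\kappa=1$}, arXiv:2601.18208.
\bibitem[JSS19]{JSS} W.~Jian, Y.~Shi, J.~Song, {\it A remark on constant scalar curvature K\"ahler metrics on minimal models}, Proc. Amer. Math. Soc. {\bf 147} (2019), 3507--3513.
\bibitem[L04]{Laz} R.~Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[LX14]{LX} C.~Li, C.~Xu, {\it Special test configuration and K-stability of Fano varieties}, Ann. of Math. {\bf 180} (2014), 197--232.
\bibitem[LSY13]{LSY} H.~Li, Y.~Shi, Y.~Yao, {\it A criterion for the properness of the K-energy in a general K\"ahler class}, arXiv:1311.1032.
\bibitem[SD26]{SD} Z.~Sj\"ostr\"om Dyrefelt, {\it CscK metrics on birational models of projective varieties}, arXiv:2608.03572.
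\bibitem[SW08]{SW} J.~Song, B.~Weinkove, {\it On the convergence and singularities of the J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. {\bf 61} (2008), 210--229.
\bibitem[T87]{T} G.~Tian, {\it On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. {\bf 89} (1987), 225--246.
\bibitem[Z21]{Z} K.~Zhang, {\it A quantization proof of the uniform Yau-Tian-Donaldson conjecture}, arXiv:2102.02438.
\end{thebibliography}

\end{document}
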